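# Parallel Facility Location with One Maximal Independent Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blelloch and Tangwongsan gave near-linear-work RNC algorithms for metric facility location with approximation factors $3.722+\varepsilon$ and $3+\varepsilon$. We give a short proof of a stronger statement. Two explicit formulas define a graph, and every maximal independent set of this graph is a $3$-approximation. The reason is that each client's payments are the lengths of disjoint intervals inside its budget. The proof needs no dual ascent, ordering of facilities, geometric rounding or preprocessing.

## 1. Introduction

An instance consists of nonempty finite sets $F$ of facilities and $C$ of clients in a metric space, with opening costs $f_i\ge 0$. Write $d_{ij}$ for the distance between facility $i$ and client $j$, and put $d(j,S)=\min_{i\in S}d_{ij}$. The goal is to find a nonempty $S\subseteq F$ minimizing
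$$\sum_{i\in S}f_i+\sum_{j\in C}d(j,S).$$
Let $\mathrm{opt}$ be the minimum, let $m=|F||C|\ge2$, and write $x^+=\max(x,0)$. We use only client–facility distances, and only the following form of the triangle inequality:
$$d_{kc}\le d_{kj}+d_{ij}+d_{ic}\qquad(i,k\in F,\ \ j,c\in C).\tag{T}$$

### The theorem

The main result of Blelloch and Tangwongsan [BT] is that this problem has cache-efficient RNC approximation algorithms with near-linear work. For fixed $\varepsilon>0$ and sufficiently large $m$, they prove it in two forms:

* A greedy algorithm has factor $3.722+\varepsilon$ and work $O(m\log_{1+\varepsilon}^2m)$. (Their Theorem 4.9 states $6+\varepsilon$, the factor obtained without a factor-revealing LP.)
* A primal–dual algorithm has factor $3+\varepsilon$ and work $O(m\log_{1+\varepsilon}m)$ (their Theorem 5.4).

We obtain both guarantees from one new algorithm.

**Theorem.** There is a randomized EREW PRAM algorithm that always returns a nonempty set $S\subseteq F$ with
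$$3\sum_{i\in S}f_i+\sum_{j\in C}d(j,S)\le3\,\mathrm{opt}.\tag{1}$$
It uses $O(m\log m)$ work and $O(\log^2m)$ depth, both in expectation and with probability at least $1-m^{-a}$ for any fixed $a$. In the cache-oblivious model of [BT] with block size $B$, its cache complexity is $O((m/B)\log m)$ in the same sense.

The coefficient $3$ on the left of (1) is the Lagrangian multiplier preserving (LMP) property. It makes (1) stronger than a $3$-approximation.

### Previous results and proofs

The simplest earlier routes to a parallel $(3+\varepsilon)$-approximation that I know both discretize a sequential sweep.

1. **Dual ascent.** Jain and Vazirani [JV] raise dual variables continuously and then take a maximal independent set (MIS). The proof in [BT] raises them in powers of $1+\varepsilon$. It needs preprocessing to bound the number of rounds, a feasibility invariant across rounds, and a four-case assignment of clients. It also needs an implicit MIS routine, because its conflict graph is too expensive to build.
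2. **Ordered radii.** Mettu and Plaxton [MP] give each facility a radius and scan the facilities in increasing order of radius. Archer, Rajagopalan and Shmoys [ARS] gave a simple duality proof and an LMP variant. These analyses depend on the order. To parallelize the scan, one rounds the radii to powers of $1+\varepsilon$, bounds the number of classes, and solves an MIS problem for each class in turn; see [BIPP].

Other work avoids a sweep by using ruling sets, at the price of larger constant factors [BHP, CKP].

Better factors are known through more involved arguments. Blelloch, Peng and Tangwongsan [BPT] obtain $1.861+\varepsilon$ in RNC by parallelizing the greedy algorithm of [JMMSV] with maximal nearly independent sets. Sequentially, the hardness threshold $1.463\ldots$ has now been attained [HMM]. We do not match these factors, and we do not treat the separate $k$-center, $k$-median and $k$-means results of [BT].

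### What is new

We remove the sweep and lose nothing in the factor. The problem reduces to one arbitrary MIS in an explicit graph with at most $\sqrt m$ vertices. To my knowledge, this reduction and the interval argument that proves it (Lemma 2) are new. Compared with [BT], we also remove $\varepsilon$ and the assumption that $m$ is large, and we obtain a deterministic NC algorithm (Section 5).

Several ingredients are borrowed:

* Our $R_i$ is twice the radius of [MP], with opening costs scaled as in [ARS].
* Lower bounds built from the minimum of radius plus distance appear in [BHP]. Related closed-form duals appear in [ARS, CKP].
* Ahmadian, Norouzi-Fard, Svensson and Ward [ANSW] let a client pay for several open facilities, within Euclidean dual ascent.
* The MIS routine is Luby's [L]. We include the analysis of [MRSZ] for completeness.

The only results assumed in the proof of the theorem are the costs of sorting and of elementary array operations.

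## 2. The algorithm

**Step 1: price the facilities.** Each facility $i$ computes the price of its cheapest star, with weight $3$ on opening cost and weight $2$ on distance:
$$R_i=\min_{\emptyset\ne A\subseteq C}\frac{3f_i+2\sum_{j\in A}d_{ij}}{|A|}.$$

**Step 2: nominate.** Each client $j$ computes its *budget*
$$p_j=\min_{i\in F}\,(R_i+d_{ij})$$
and *nominates* one facility $w(j)$ attaining the minimum. Let $W$ be the set of nominees.

**Step 3: open.** For $i,k\in W$, call $k$ a *substitute* for $i$ if $d_{kc}\le p_c$ for every client $c$ that nominated $i$. Let $G$ be the graph on $W$ joining two distinct nominees when each is a substitute for the other. Open any maximal independent set $S$ of $G$.

## 3. The approximation guarantee

By the definition of $R_i$, we have $\sum_{j\in A}(R_i-2d_{ij})\le3f_i$ for every $A\subseteq C$, with equality for a minimizing set. Maximizing the left side over $A$ gives
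$$\sum_{j\in C}(R_i-2d_{ij})^+=3f_i.\tag{2}$$
Think of $(R_i-2d_{ij})^+$ as the payment of client $j$ to facility $i$.

**Lemma 1.** $\sum_{j}p_j\le3\,\mathrm{opt}$.

*Proof.* For all $i$ and $j$,
$$p_j\le R_i+d_{ij}\le3d_{ij}+(R_i-2d_{ij})^+.\tag{3}$$
Let $O$ be an optimal solution. Applying (3) to the facility of $O$ nearest to $j$ gives
$$p_j\le3d(j,O)+\sum_{i\in O}(R_i-2d_{ij})^+.$$
Sum over $j$ and use (2). ∎

**Lemma 2.** For every client $j$,
$$d(j,S)+\sum_{i\in S}(R_i-2d_{ij})^+\le p_j.$$

*Proof.* By maximality, $S$ contains $w(j)$ or a substitute for it. Hence $d(j,S)\le p_j$.

For $i\in S$, consider the possibly empty interval
$$I_i=\{t:\ d_{ij}\le t<R_i-d_{ij}\},$$
whose length is $(R_i-2d_{ij})^+$. It suffices to show that these intervals lie in $[d(j,S),\,p_j]$ and are pairwise disjoint.

*Containment.* Clearly $d_{ij}\ge d(j,S)$. Some client $c$ nominated $i$. Comparing $i$ with $w(j)$ as choices for $c$, and using (T), we get
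$$R_i+d_{ic}\ \le\ R_{w(j)}+d_{w(j)c}\ \le\ R_{w(j)}+d_{w(j)j}+d_{ij}+d_{ic}\ =\ p_j+d_{ij}+d_{ic}.$$
Thus $R_i-d_{ij}\le p_j$.

*Disjointness.* Suppose $t\in I_i\cap I_k$ for distinct $i,k\in S$. Then $d_{kj}\le t<R_i-d_{ij}$. By (T), every client $c$ that nominated $i$ satisfies
$$d_{kc}\ \le\ d_{kj}+d_{ij}+d_{ic}\ <\ R_i+d_{ic}\ =\ p_c.$$
So $k$ is a substitute for $i$. By symmetry, $i$ is a substitute for $k$. This contradicts the independence of $S$. ∎

Sum Lemma 2 over all clients, and apply (2) and Lemma 1:
$$\sum_{j}d(j,S)+3\sum_{i\in S}f_i\ \le\ \sum_jp_j\ \le\ 3\,\mathrm{opt}.$$
This proves (1).

## 4. The parallel implementation

We use the standard primitives, as in [BT]. A *basic operation* is an elementwise operation, a transposition, a broadcast, reduction or prefix sum along rows or columns, or the packing of marked entries by a prefix sum. On $O(m)$ entries the costs are as follows [J, C, BGS]. The cache has size $M>B^2$.

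| | Work | EREW depth | Cache complexity | Cache-oblivious depth |
|---|---|---|---|---|
| Basic operation | $O(m)$ | $O(\log m)$ | $O(m/B)$ | $O(\log m)$ |
| Sort | $O(m\log m)$ | $O(\log m)$ | $O(\frac mB\log_{M/B}m)$ | $O(\log^2m)$ |

**Steps 1 and 2.** Among sets $A$ of a given size, the best one for facility $i$ consists of its nearest clients. So sorting the rows of $(d_{ij})$, taking prefix sums and taking row minima gives every $R_i$. Column minima give $p_j$ and $w(j)$. A row-wise OR of the Boolean matrix $[w(j)=i]$ marks $W$.

**Building $G$.** Each client nominates only one facility, so
$$|W|^2\le|F||C|=m.$$
Sort the at most $m$ triples
$$(w(c),\ k,\ d_{kc}-p_c),\qquad c\in C,\ k\in W,$$
lexicographically. For each $(i,k)\in W^2$, the triples beginning with $(i,k)$ form a nonempty block. The facility $k$ is a substitute for $i$ exactly when the last triple of that block has third entry at most $0$.

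Packing these last triples gives the substitute relation as a $|W|\times|W|$ matrix. Its AND with its transpose, with the diagonal cleared, is the adjacency matrix of $G$.

**Finding the MIS** [L, MRSZ]. Initially all vertices are live. In each round, every live vertex draws a random label of $\lceil\log_2m\rceil$ bits. A live vertex joins $S$ if its label is strictly smaller than those of all its live neighbors. It and its neighbors then die. When no vertex is live, $S$ is an MIS. Each round takes $O(1)$ basic operations on the adjacency matrix.

Consider one round. Let $E$, $N(\cdot)$ and $\deg$ refer to the graph induced by the live vertices. Since $|W|^2\le m$, the labels are distinct with probability at least $1/2$. Condition on this event, so that their order is uniformly random.

For adjacent $u,v$, say that $u$ *kills* $v$ if $u$ has the smallest label in $N(u)\cup N(v)$. This has probability at least $1/(\deg u+\deg v)$. When it happens, $u$ joins $S$ and $v$ dies. A vertex has at most one killer and an edge has two ends, so the expected number of edges removed is at least
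$$\frac12\sum_{\{u,v\}\in E}\left(\frac{\deg v}{\deg u+\deg v}+\frac{\deg u}{\deg u+\deg v}\right)=\frac{|E|}2.$$
Without the conditioning, the expectation is at least $|E|/4$.

Hence some edge survives $t$ rounds with probability at most $m(3/4)^t$. Once no edge remains, one more round finishes. The number of rounds is therefore $O(\log m)$, both in expectation and with probability at least $1-m^{-a}$.

In total, the algorithm uses two sorts and $O(\log m)$ basic operations. The table gives the claimed work, depth and cache bounds, and the theorem is proved. ∎

## 5. Consequences and examples

Nothing in this section is needed for the theorem.

**A deterministic algorithm.** Only the MIS step uses randomness. Goldberg and Spencer [GS] find an MIS of a graph with $n$ vertices and $e$ edges deterministically, in $O(\log^3n)$ time on $O((n+e)/\log n)$ EREW processors. With their routine, (1) is achieved deterministically in $O(m\log^2m)$ work and $O(\log^3m)$ depth.

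**A dual certificate.** Put $\alpha_j=p_j/3$ and $\beta_{ij}=(R_i-2d_{ij})^+/3$. By (2) and (3),
$$\sum_j\beta_{ij}=f_i\qquad\text{and}\qquad\alpha_j-\beta_{ij}\le d_{ij}.$$
So $(\alpha,\beta)$ is feasible for the dual of the standard LP relaxation, and (1) holds with the LP optimum in place of $\mathrm{opt}$. This also gives the $4+\varepsilon$ guarantee of the rounding theorem [BT, Theorem 6.5], without needing an LP solution as input.

**A client can pay for several open facilities.** On a line, place clients at $0,2,6$. Place facilities at $0$ and $6$, with opening costs $2$ and $4$. The prices are $5$ and $10$, and the budgets are $5,7,10$.

Both facilities are nominated. Both open, because the second is outside the budget of the client at $0$. The middle client pays for both, with intervals $[2,3)$ and $[4,6)$ inside $[2,7]$. The algorithms of [JV] and [MP] forbid such double payments. Lemma 2 shows that they are harmless here.

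**The factor 3 is tight for the algorithm.** Place $n$ clients at $0$ and one client at $3$. Place a free facility at $1$ and a facility of cost $2/3$ at $3$. Both prices equal $2$, both facilities are nominated, and each is a substitute for the other. The MIS consisting of the facility at $3$ costs $3n+2/3$, whereas $\mathrm{opt}=n+2/3$.
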